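# Tight contact structures on lens spaces and the Euclidean algorithm

Claude

*Autonomous unpublished manuscript*

This article gives a new proof of the classification of tight contact structures on lens spaces, due to E. GIROUX [Gi2] and K. HONDA [Ho1]. Both original proofs go through an analysis of tight structures on the thickened torus. We replace that analysis by two operations on a single Legendrian knot, the core of a Heegaard solid torus: destabilization and contact $(+1)$-surgery. If the rational Thurston–Bennequin invariant of the knot is $-P/R$, these operations change $(P,R)$ into $(P-R,R)$ and $(P,R-P)$ respectively. They therefore run the Euclidean algorithm, which ends at the standard unknot in $\mathbf S^3$. The upper bound on the number of structures then follows from the fact that the two stabilizations commute.

Part 1 states the theorem and the results we quote, constructs the model structures and describes the algorithm. Part 2 proves the geometric lemmas that make the algorithm work. Part 3 assembles the proof. The other classifications in [Gi2] (torus bundles, thickened torus, solid torus) are neither used nor reproved.

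## 1 Presentation of the results

Manifolds are oriented. Contact structures are positive and cooriented, hence oriented, and contactomorphisms preserve coorientations. A structure is *tight* if no embedded disc is tangent to it all along its boundary, and *overtwisted* otherwise. A tight structure is *virtually overtwisted* if its lift to some finite cover is overtwisted. A structure is *holomorphically fillable* if it is the field of complex tangencies to the strictly pseudoconvex boundary of a compact complex surface.

### A Lens spaces

Let $0<q<p$ be coprime integers. The space $\mathbf L_{p,q}$ is the quotient of $\mathbf S^3\subset\mathbf C^2$ by $(z_1,z_2)\mapsto(\zeta z_1,\zeta^qz_2)$, where $\zeta=e^{2i\pi/p}$. It is also the result of $(-p/q)$-surgery on the unknot. Write

$$\frac pq=[a_0,\dots,a_n]=a_0-\cfrac1{a_1-\cfrac1{\cdots-\cfrac1{a_n}}},\qquad a_i\ge2 .$$

**Theorem 1.1** [Gi2, Theorem 1.1], [Ho1]. *There are exactly $\prod_{i=0}^n(a_i-1)$ isotopy classes of oriented tight contact structures on $\mathbf L_{p,q}$. They are all holomorphically fillable, and no two are homotopic as oriented plane fields. Two of them if $q<p-1$, and one if $q=p-1$, lift to tight structures on $\mathbf S^3$. All the others are virtually overtwisted.*

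The hard part is the upper bound. GIROUX derives it from normal forms for one-parameter families of foliations on the torus. HONDA's proof is the one followed by the later accounts that we know, such as [Ho2]. It computes the effect of bypass attachments on tori, cuts the manifold into basic slices, classifies these, and shows that some of them can be shuffled. None of these steps occurs below, and we use no edge rounding and no convex torus.

Several ingredients have a history.

- Classifying Legendrian knots by destabilizing them goes back to Y. ELIASHBERG and M. FRASER [EF]. It was made systematic by J. ETNYRE and HONDA [EH], who find destabilizations from boundary-parallel dividing arcs. Lemma 2.4 is a version of their criterion for a disc that wraps several times around the knot.
- ETNYRE [Et] had simplified such a disc around a transverse core, obtaining finiteness and some cases of the theorem.
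- Legendrian rational unknots are classified in [BE, GO, CEMM]. F. DING and H. GEIGES [DG2] alternate stabilizations and surgeries according to a continued fraction. These works rely on the Giroux–Honda classification to know that their lists are complete.

Our contribution is to prove completeness directly, by allowing the ambient manifold to change during the induction, and to deduce Theorem 1.1 from it.

We quote three theorems of contact topology.

**(I) The ball** [El3]. *Two tight structures on a closed 3-ball that agree near the boundary are isotopic by an isotopy fixed near the boundary. Up to orientation, every tight structure on $\mathbf S^3$ is isotopic to the standard one, which is tight* [Be].

**(II) Convex discs** [Gi1], in the form of [Ho1, Proposition 3.1 and Theorem 3.5]. *Let $\Delta$ be a properly embedded disc in a compact contact manifold. Suppose that a collar of $\partial\Delta$ is the annulus $\{t=0,\ 1\le r\le 2\}$ in coordinates $(\tau,r,t)$, $\tau\in\mathbf R/2\pi P\mathbf Z$, in which the structure is $\ker(\sin\tau\,dr+\cos\tau\,dt)$. After a $\mathcal C^\infty$-small perturbation of $\Delta$ fixed on the collar, $\partial_t$ extends to a contact vector field transverse to $\Delta$. If the structure is tight, the curve in $\Delta$ along which this field lies in the contact plane has no closed component.*

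**(III) Stein handles** [El1, Go]. *Attach 2-handles to the 4-ball along a Legendrian link with framings $\mathrm{tb}-1$. The result carries a Stein structure whose first Chern class evaluates on each handle to the rotation number of the attaching knot. Holomorphically fillable structures are tight* [Gr, El2].

We also use Gray's theorem, the standard neighbourhood of a Legendrian knot, and the elementary properties of the stabilizations $S_\pm$ [EH, §2.1]. These operations add a zigzag to the front in a Darboux chart. They are well defined up to ambient contact isotopy, can be performed in any neighbourhood of the knot, preserve the smooth knot type, lower the contact framing by one, and commute.

### B Surgery

Let $X$ be the minimal resolution of the quotient of the unit ball of $\mathbf C^2$ by the action above, and $J_0$ its complex structure [Hi]. Then $\partial X=\mathbf L_{p,q}$, and $H_2(X;\mathbf Z)$ has a basis formed by a chain of holomorphic spheres $E_0,\dots,E_n$. The intersection matrix is $-A$, where $A$ is positive definite and tridiagonal, with $A_{ii}=a_i$ and $A_{i,i\pm1}=-1$. Smoothly, $X$ is the 4-ball with handles attached along a chain of unknots framed by the $-a_i$.

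We record the first Chern class of an almost complex structure on $X$ by the vector $c\in\mathbf Z^{n+1}$ of its values on the $E_i$. Put

$$e=(a_0-2,\dots,a_n-2),\qquad \mathcal C=\{c\in\mathbf Z^{n+1} : |c_i|\le e_i,\ c_i\equiv e_i \bmod 2\}.$$

The set $\mathcal C$ has $\prod(a_i-1)$ elements. By adjunction, $\pm J_0$ has Chern vector $\mp e$. On the boundary, $\pm J_0$ induces the quotient of the standard structure of $\mathbf S^3$ with its two orientations.

For $c\in\mathcal C$, stabilize the $i$-th unknot of the standard Legendrian chain $a_i-2$ times so that its rotation number is $c_i$. By (III) we get a Stein structure on $X$ with Chern vector $c$, and hence a holomorphically fillable structure $\xi_c$ on $\mathbf L_{p,q}$. These are the models of [Gi2, Ho1].

The next lemma compares their homotopy classes. It can be read off from the invariants of R. GOMPF [Go]. We give a direct proof by the classical method of coincidence loci (see [Du, Le]).

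**Lemma 1.2.** *Let $J,J'$ be almost complex structures compatible with the orientation of $X$, with Chern vectors $c,c'$, and let $\xi,\xi'$ be their fields of complex tangencies on $\partial X$.*

**a)** *If $\xi$ and $\xi'$ are homotopic, then $c-c'\in2A\,\mathbf Z^{n+1}$.*

**b)** *If their lifts to $\mathbf S^3$ are homotopic, then $c^{T}A^{-1}c=c'^{T}A^{-1}c'$.*

*Proof.* Fix a metric and regard $J,J'$, up to homotopy, as unit sections of the rank three bundle $\Lambda^+X$. The plane bundle $J^\perp$ has Euler class $c_1(J)$. Along the boundary, $\Lambda^+X$ is identified with $T\partial X$, and $J,J'$ become the unit normals $v,v'$ of $\xi,\xi'$.

For generic $J'$, the sets $C_\pm=\{J'=\pm J\}$ are disjoint properly embedded surfaces. Their union is the zero set of the projection of $J'$ to $J^\perp$, and we orient them accordingly. It is also the zero set of the projection of $J$ to $J'^\perp$.

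Write $J'\approx\pm J+w$ near $C_\pm$, with $w\in J^\perp$. To first order, the second projection is $-w$ near $C_+$. It is $w$ near $C_-$, where $J'^\perp$ and $J^\perp$ have opposite orientations. By Poincaré duality, therefore,

$$c_1(J)=[C_+]+[C_-],\qquad c_1(J')=[C_+]-[C_-].$$

**a)** We can deform $J'$ so that it is close to $J$ along $\partial X$. Then $C_-$ is closed, and $c-c'$ is twice the vector of its intersection numbers with the $E_i$.

**b)** Since $\partial X$ is a rational homology sphere, there is a rational intersection number

$$[C_+]\cdot[C_-]=\tfrac14\bigl(c_1(J)^2-c_1(J')^2\bigr)=\tfrac14\bigl(c'^{T}A^{-1}c'-c^{T}A^{-1}c\bigr).$$

As $C_+$ and $C_-$ are disjoint, this is, up to sign, the linking number of their boundaries $\{v'=v\}$ and $\{v'=-v\}$. Lifting to $\mathbf S^3$ multiplies that linking number by $p$.

On $\mathbf S^3$, a generic homotopy of the lift of $v'$ changes the two links by disjoint cobordisms, so it preserves their linking number. If the lifts are homotopic, we can bring the lift of $v'$ close to that of $v$. The second link is then empty, and the linking number is zero. $\square$

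**Proposition 1.3.** *With the same notation, suppose that $c,c'\in\mathcal C$.*

**a)** *If $\xi$ and $\xi'$ are homotopic, then $c=c'$.*

**b)** *If $\xi$ is a contact structure whose lift to $\mathbf S^3$ is tight, then $c=\pm e$.*

*Proof.* **a)** Write $c-c'=2Am$ with $m$ integral, so that $|(Am)_i|\le a_i-2$ for all $i$. Suppose $m\ne0$, set $m_{-1}=m_{n+1}=0$, and let $i$ be the first index at which $|m_i|$ is maximal. Then

$$|(Am)_i|\ge a_i|m_i|-(|m_i|-1)-|m_i|\ge a_i-1,$$

a contradiction.

**b)** By (I) and Lemma 1.2 b), applied with $J'=\pm J_0$, we have $c^TA^{-1}c=e^TA^{-1}e$. All entries of $A^{-1}$ are strictly positive: for $i\le j$, the $(i,j)$ entry is the product of the principal minors of $A$ on the indices $<i$ and on the indices $>j$, divided by $\det A$. Since $c_ic_j\le e_ie_j$ for all $i,j$, each of these inequalities must be an equality. Hence $c=\pm e$. $\square$

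The comparison of $c^TA^{-1}c$ with $e^TA^{-1}e$ was used by E. FOSSATI [Fo] to exclude rational ball fillings.

### C Rational unknots

Let $K$ be an oriented Legendrian knot. On the boundary of a tubular neighbourhood, let $\lambda$ be the longitude given by the contact framing and $\mu$ the positive meridian.

**Definition 1.4.** Let $x=P/R$, with $P,R$ positive and coprime. A *triple of type $x$* is a closed connected contact 3-manifold $(V,\xi)$ with an oriented Legendrian knot $K$ such that:

- the exterior of $K$ is a solid torus whose meridian disc has boundary $\pm(R\lambda+P\mu)$;
- $\xi$ is tight on $V\setminus K$.

Two triples are *isomorphic* if a contactomorphism carries one oriented knot to the other. We write $N(x)$ for the number of isomorphism classes of triples of type $x$.

Thus $-x$ is the rational Thurston–Bennequin invariant of $K$. We do not require $\xi$ to be tight on all of $V$, which is what makes surgery harmless. A stabilization replaces $\lambda$ by $\lambda-\mu$, and hence $x$ by $x+1$.

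**Proposition 1.5.** *The numbers $N(x)$ satisfy:*

**a)** $N(1)\le1$;

**b)** $N(x)\le N\bigl(x/(1-x)\bigr)$ *for* $0<x<1$;

**c)** $N(x+k)\le(k+1)\,N(x)$ *for $x>0$ and every integer $k\ge0$.*

This is proved in 3.A.

### D Continued fractions

**Corollary 1.6.** $N(1-q/p)\le\prod_{i=0}^n(a_i-1)$.

*Proof.* By b), $N(1-q/p)\le N(p/q-1)$. If $n=0$, then $p/q-1=1+(a_0-2)$, and a) and c) give the result. Otherwise write $[a_1,\dots,a_n]=q/q'$. Then

$$\frac pq-1=\Bigl(1-\frac{q'}q\Bigr)+(a_0-2).$$

By c), $N(1-q/p)\le(a_0-1)\,N(1-q'/q)$, and we conclude by induction on $n$. $\square$

**Example 1.7.** For $11/3=[4,3]$, the successive types are $\frac8{11},\frac83,\frac53,\frac23,2,1$. There is a run of two destabilizations and a run of one, so the bound is $3\cdot2=6$.

## 2 Reduction of Legendrian rational unknots

A *chart* for an oriented Legendrian knot is a contactomorphism from a neighbourhood of the knot to a neighbourhood of the oriented zero section in

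$$J^1\mathbf S^1=\{(\theta,y,z)\in\mathbf R/2\pi\mathbf Z\times\mathbf R^2\},\qquad \alpha_0=dz-y\,d\theta .$$

In a chart, $\lambda$ is the $\theta$-circle and $\mu$ is the counterclockwise circle in the $(y,z)$-plane. The dilations of that plane are contactomorphisms, so the image of a chart can be made to contain any given compact set.

### A The regluing lemma

The following is the familiar cancellation of contact $(+1)$- and $(-1)$-surgeries [DG1]. We use an explicit form of it, which leaves the complement of the knot untouched.

**Lemma 2.1.** *For $0<x<1$, there is a surjection from the isomorphism classes of triples of type $x/(1-x)$ onto those of type $x$.*

*Proof.* Away from the zero section, put $(y,z)=e^s(\cos\varphi,\sin\varphi)$. Then

$$e^{-s}\alpha_0=\sin\varphi\,ds+\cos\varphi\,(d\varphi-d\theta).$$

This form is preserved by the diffeomorphism

$$F(\theta,\varphi,s)=\bigl(\theta+\varphi-\sin\varphi\cos\varphi,\ \varphi,\ s+\sin^2\varphi\bigr),$$

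since the two additional terms in its pullback are $\pm2\sin^2\varphi\cos\varphi\,d\varphi$. Moreover $F_*\lambda=\lambda$ and $F_*\mu=\mu+\lambda$.

Given a triple and a chart, remove $K$ and glue in a neighbourhood of the zero section by $F^{\pm1}$. We obtain a closed contact manifold containing an oriented Legendrian knot with the same complement as $K$. Its contact longitude is $\lambda$ and its meridian is $\mu\pm\lambda$. Since

$$R\lambda+P\mu=(R\mp P)\lambda+P(\mu\pm\lambda),$$

gluing by $F$ takes type $x<1$ to type $x/(1-x)$, while gluing by $F^{-1}$ takes type $x/(1-x)$ to type $x$. If the second operation is performed in the chart produced by the first, it restores the original triple.

It remains to see that the isomorphism class of the result does not depend on the chart. Consider the transition germ between two charts. Conjugating it by dilations whose ratio tends to $0$ deforms it, through contact germs preserving the zero section, to a fibrewise linear contactomorphism. Such a map has the form

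$$(\theta,y,z)\longmapsto\Bigl(f(\theta),\ \frac{g(\theta)y+g'(\theta)z}{f'(\theta)},\ g(\theta)z\Bigr),\qquad f'>0,\quad g>0,$$

and these maps form a connected group. Cutting off the Hamiltonian of the resulting isotopy gives a contactomorphism of $V$ that preserves $K$ and carries one germ of chart to the other. $\square$

### B The flexibility lemma

Let $\Sigma$ be a compact connected surface, possibly with corners, and $u$ a function on $\Sigma$. For a 1-form $\beta$ on $\Sigma$, put

$$\omega(\beta)=u\,d\beta+\beta\wedge du .$$

The form $\beta+u\,dt$ on $\Sigma\times\mathbf R$ is contact exactly when $\omega(\beta)$ is an area form, and we orient $\Sigma$ so that it is positive. In that case $u$ vanishes transversally along the *dividing set* $\Gamma=\{u=0\}$. For every 1-form $\gamma$,

$$\omega(\beta+u\gamma)=\omega(\beta)+u^2\,d\gamma. \tag{$*$}$$

The next lemma is a form of the flexibility of convex surfaces [Gi1]. We include the proof because we need corners and control of a curve.

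**Lemma 2.2.** *Suppose that $\omega(\beta)$ and $\omega(\beta')$ are positive, that $\beta=\beta'$ near $\partial\Sigma$, and that $\beta$ vanishes on the tangents to the edges of $\partial\Sigma$. Let $I\subset\Sigma$ be a closed curve or a properly embedded arc on whose tangents both forms vanish. For every $\varepsilon>0$, there is a contactomorphism*

$$\bigl(\Sigma\times\mathbf R,\ \ker(\beta'+u\,dt)\bigr)\longrightarrow\bigl(\Sigma\times(-\varepsilon,\varepsilon),\ \ker(\beta+u\,dt)\bigr)$$

*that maps the oriented curve $I\times\{0\}$ onto itself.*

*Proof.* Since $\omega$ is linear, the forms $\alpha_s=(1-s)\beta'+s\beta+u\,dt$ are all contact. Gray's vector field $W_s\in\ker\alpha_s$ is defined by $i_{W_s}d\alpha_s=\beta'-\beta$ on $\ker\alpha_s$. It is independent of $t$ and vanishes near $\partial\Sigma\times\mathbf R$, so it is complete. If $T$ is tangent to $I\times\{0\}$, then $T\in\ker\alpha_s$ and $d\alpha_s(W_s,T)=0$. Thus $W_s$ is tangent to this curve, and we are reduced to the case $\beta'=\beta$.

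Define $Y$ by $i_Y\omega(\beta)=\beta$. It is tangent to the edges and zero at the corners, so $uY$ has a complete flow $\psi_s$ on $\Sigma$. Off $\Gamma$ we have $d(\beta/u)=\omega(\beta)/u^2$, whence $\psi_s^*(\beta/u)=e^s\beta/u$.

Choose an increasing diffeomorphism $g:\mathbf R\to(-\varepsilon,\varepsilon)$ equal to the identity near $0$. The diffeomorphism

$$(m,t)\longmapsto\bigl(\psi_{\log g'(t)}(m),\ g(t)\bigr)$$

multiplies $\beta/u+dt$ by $g'(t)$, because $\beta(Y)=0$. It therefore preserves the contact structure off $\Gamma\times\mathbf R$, and everywhere by continuity. It is the identity near $\Sigma\times\{0\}$. $\square$

### C The uniqueness lemma

We first attach a convex disc to any triple $(V,\xi,K)$ of type $x=P/R$. Define

$$\Phi(\tau,r,t)=\Bigl(\frac\tau x,\ x(r\cos\tau-t\sin\tau),\ r\sin\tau+t\cos\tau\Bigr),\qquad \tau\in\mathbf R/2\pi P\mathbf Z,\quad (r,t)\in\mathbf R^2 .$$

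This is an $R$-fold covering of $J^1\mathbf S^1$, and

$$\Phi^*\alpha_0=\sin\tau\,dr+\cos\tau\,dt .$$

The function $\rho=\sqrt{y^2/x^2+z^2}$ pulls back to $\sqrt{r^2+t^2}$. Take a chart for $K$ whose image contains $\{\rho\le3\}$.

Since $P$ and $R$ are coprime, $\Phi$ is injective on $\{t=0,\ r>0\}$. Each circle $\{t=0,\ r=\mathrm{const}>0\}$ has class $R\lambda+P\mu$. So the image of the annulus $\{t=0,\ 1\le r\le2\}$ is the boundary collar of a meridian disc $\Delta$ of the solid torus $V\setminus\{\rho<1\}$.

By (II), we may assume that $\partial_t$ extends to a contact vector field transverse to $\Delta$. In the product neighbourhood given by its flow, $\xi$ has an equation $\beta+u\,dt=0$, with $\beta=\sin\tau\,dr$ and $u=\cos\tau$ on the collar. Since $V\setminus K$ is tight, the dividing set of $\Delta$ consists of $P$ disjoint arcs. Their endpoints are the $2P$ points $\tau\equiv\pi/2\bmod\pi$ of $\partial\Delta$.

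**Lemma 2.3.** *Any two triples of type $1$ are isomorphic.*

*Proof.* Here $P=R=1$, so $V$ is a sphere and $\Phi$ is a diffeomorphism. Enlarge $\Delta$ by the annulus $\{t=0,\ -\frac12\le r\le1\}$. The result is an embedded disc $\Sigma$ with Legendrian boundary. It contains $K=\{r=0\}$, and its dividing set is a single arc.

Given a second triple, identify its disc with $\Sigma$ by a diffeomorphism that matches the dividing arcs and is the identity in the coordinates $(\tau,r)$ near the added annulus. After multiplying one contact form by a positive function, equal to $1$ near that annulus, the two functions $u$ coincide. By Lemma 2.2, the same contact manifold $\Sigma\times\mathbf R$ embeds in both triples, with the same oriented curve going to both knots.

Take a closed ball $B\subset\operatorname{Int}\Sigma\times\mathbf R$ containing this curve in its interior. By the disc theorem, the identification of the neighbourhoods of the two copies of $B$ extends to a diffeomorphism between the two spheres. The contact structures then agree near $B$. They are tight on the complementary ball, which avoids the knot. The lemma follows from (I). $\square$

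### D The destabilization lemma

**Lemma 2.4.** *If $(V,\xi,K)$ has type $x>1$, then $K$ is a stabilization $S_\pm(K')$, and $(V,\xi,K')$ is a triple of type $x-1$.*

*Proof.* Among the dividing arcs of $\Delta$, one joins two consecutive endpoints. Call it $\delta$. Translating $\tau$ by a multiple of $\pi$, we may assume that these endpoints are $\pi/2$ and $3\pi/2$. This may reverse the coorientation, which does not affect the property of being a stabilization.

*An embedded surface.* Since $2\pi/x<2\pi$, the map $\Phi$ is injective on $\{0\le\tau\le2\pi\}$. Enlarge $\Delta$ by the rectangle

$$T=\{t=0,\ 0\le\tau\le2\pi,\ -\tfrac12\le r\le1\},$$

which lies in $\{\rho\le1\}$ and meets $\Delta$ only along its side $r=1$. The union $\Sigma=\Delta\cup T$ is an embedded disc with corners and Legendrian edges. For small $\varepsilon$, it has a neighbourhood $\Sigma\times(-\varepsilon,\varepsilon)$ in which $\xi=\ker(\beta+u\,dt)$. This neighbourhood meets $K$ exactly in $I\times\{0\}$, where $I$ is the arc $\{r=0\}$ of $T$. On $T$ we have $\omega(\beta)=d\tau\wedge dr$.

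Let $\Gamma$ be the dividing set of $\Sigma$. The arc $\delta$, prolonged through $T$, crosses $I$ twice and bounds with it a bigon $H\subset\operatorname{Int}\Sigma$. Inside $H$ we have $u<0$.

*A zigzag.* In $(\mathbf R^3,\ker(dz-y\,d\theta))$, consider the Legendrian line

$$Z:\quad\sigma\longmapsto(\theta,y,z)=\Bigl(\frac{\sigma^3}3-\sigma,\ \ \sigma^2-1,\ \ \frac{\sigma^5}5-\frac{2\sigma^3}3+\sigma\Bigr).$$

Its front is embedded and has two cusps. It is the usual polynomial zigzag (see [EM]). Thus $Z$ is a stabilization of a line whose front is a graph and which agrees with $Z$ outside a compact set.

The projection $\bar Z$ of $Z$ to the $(y,z)$-plane is a smooth embedded curve. It crosses $\{y=0\}$ transversally at $\sigma=\pm1$, cutting off a bigon in $\{y\le0\}$. Choose a function $h(y,z)$ equal to $\theta$ along $\bar Z$, and put $t=h-\theta$. Then $Z=\bar Z\times\{0\}$ and

$$dz-y\,d\theta=\beta_0+y\,dt,\qquad\beta_0=dz-y\,dh .$$

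Take a rectangle $Q$ in the $(y,z)$-plane that meets $\bar Z$ in a single arc and is so large that the stabilization takes place inside $Q\times\mathbf R$.

Identify a slightly larger rectangle with a thin neighbourhood of $H$ in $\operatorname{Int}\Sigma$, so that $\{y=0\}$ corresponds to $\Gamma$, the curve $\bar Z$ corresponds to $I$, and the bigons correspond. Using the symmetry $z\mapsto-z$ of the plane figure if necessary, we make this identification respect the orientations given by the contact forms. Then $u/y$ is a smooth positive function, and $(u/y)\beta_0+u\,dt$ defines the model structure on $Q\times\mathbf R$.

**Assertion.** *There is a 1-form $\beta'$ on $\Sigma$ with $\omega(\beta')>0$ that equals $\beta$ near $\partial\Sigma$, equals $(u/y)\beta_0$ on $Q$, and vanishes on the tangents to $I$.*

The lemma follows from the assertion. By Lemma 2.2, the model $Q\times\mathbf R$ embeds in $V$ in such a way that $K$ meets it exactly along $Z$. Hence $K=S_\pm(K')$ for some Legendrian knot $K'$, smoothly isotopic to $K$.

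An overtwisted disc in $V\setminus K'$ would miss a neighbourhood of $K'$, and so would miss a small stabilization of $K'$. That stabilization is contact isotopic to $K$, whose complement is tight. Therefore $V\setminus K'$ is tight, and $(V,\xi,K')$ is a triple of type $x-1$. $\square$

*Proof of the assertion.* We use the area argument that underlies Legendrian realization [Ka, Ho1]. Let $\chi$ be a cutoff function equal to $1$ near $Q$ and supported in the larger rectangle, and set

$$\beta_1=\chi\,\frac uy\,\beta_0+(1-\chi)\,\beta .$$

This form has all the required properties except possibly positivity. The form $\omega(\beta_1)$ is positive near $Q\cup\partial\Sigma$. It is also positive along $\Gamma$, where it reduces to $\beta_1\wedge du$, a convex combination of positive forms. We correct it elsewhere using $(*)$.

The points of $I$ where $\omega(\beta_1)\le0$ form a compact set disjoint from $Q\cup\partial\Sigma\cup\Gamma$. Let $\chi_1\ge0$ be equal to $1$ on this set and supported in a small neighbourhood of it. The form $\gamma=-k\chi_1\,r\,d\tau$ vanishes along $I$, where $d\gamma=k\chi_1\,d\tau\wedge dr$. For large $k$, the form $\beta_2=\beta_1+u\gamma$ therefore has $\omega(\beta_2)>0$ on a neighbourhood of

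$$G=\partial\Sigma\cup Q\cup I\cup\Gamma .$$

Every component $U$ of $\Sigma\setminus G$ has an arc of $\Gamma$ in its frontier. Indeed, $H$ is contained in $Q$, and the components are the following:

- three regions of $T\cap\{r<0\}$, each with a side on $\Gamma$ running down to $r=-\frac12$;
- the region next to $\delta$ on the side opposite to $H$, which also borders the dividing arc ending at $\tau=-\pi/2$ (this arc is not $\delta$, because $P>R\ge1$);
- the other regions of $\Delta\setminus\Gamma$, which do not meet $Q$.

On such a component $U$, the 2-form $\Omega=\omega(\beta_2)/u^2$ is positive outside a compact set. It has integral $+\infty$, since $u$ vanishes to first order along $\Gamma$. So there is a compactly supported function $\kappa:U\to[0,1]$, equal to $1$ wherever $\Omega\le0$, with $\int_U\kappa\,\Omega>0$. Choose a positive area form $\nu$ on $U$ with $\int_U\kappa\,\nu=\int_U\kappa\,\Omega$.

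The form $\kappa(\nu-\Omega)$ has compact support and integral zero. It is thus equal to $d\gamma_U$ for some $\gamma_U$ with compact support in $U$, and

$$\Omega+d\gamma_U=(1-\kappa)\,\Omega+\kappa\,\nu>0 .$$

By $(*)$, the form $\beta'=\beta_2+u\sum_U\gamma_U$ has the required properties. $\square$

## 3 Proofs of the classification results

### A Rational unknots

*Proof of Proposition 1.5.* Parts a) and b) are Lemmas 2.3 and 2.1. For c), apply Lemma 2.4 successively $k$ times to a triple of type $x+k$. Its knot is obtained from that of a triple $(V,\xi,K')$ of type $x$ by $k$ stabilizations. Since $S_+$ and $S_-$ commute, it is contact isotopic to one of the $k+1$ knots $S_+^jS_-^{k-j}(K')$, $0\le j\le k$. The isomorphism class of the resulting triple depends only on $j$ and on the class of $(V,\xi,K')$. $\square$

### B Lens spaces

View $\mathbf L_{p,q}$ as $(-p/q)$-surgery on an unknot, and let $K$ be an oriented meridian of that unknot. The exterior of $K$ is the surgery solid torus. If $\lambda_0$ is the Seifert longitude of $K$ in $\mathbf S^3$, the meridian disc of the exterior has boundary $\pm(p\lambda_0-q\mu)$.

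**Lemma 3.1.** *A diffeomorphism of $\mathbf L_{p,q}$ that preserves the orientation and the oriented knot $K$ is isotopic to the identity.*

*Proof.* After an isotopy, it preserves a tubular neighbourhood of $K$ and rotates its discs. It then acts on the boundary torus by $\mu\mapsto\mu$ and $\lambda_0\mapsto\lambda_0+j\mu$. It must preserve $\pm(p\lambda_0-q\mu)$, so $j=0$, and we may assume that it is the identity on the tube.

A diffeomorphism of the remaining solid torus that is fixed on the boundary is isotopic to the identity relative to the boundary. To see this, straighten a meridian disc and apply the theorem of J. CERF [Ce] to the complementary ball. $\square$

*Proof of Theorem 1.1.* Let $\xi$ be a tight structure on $\mathbf L_{p,q}$. Isotope $K$ to a Legendrian knot, and stabilize it until its contact longitude is $\lambda=\lambda_0-k\mu$ with $k\ge1$. Since

$$p\lambda_0-q\mu=p\lambda+(kp-q)\mu,$$

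we have a triple of type $k-q/p$. Applying Lemma 2.4 to it $k-1$ times gives a triple of type $1-q/p$, with the same contact structure and the same smooth knot type. After an isotopy of $\xi$, its knot is $K$ itself.

By Lemma 3.1, two structures that give isomorphic triples in this way are isotopic. By Corollary 1.6, there are therefore at most $\prod(a_i-1)$ isotopy classes of tight structures.

The structures $\xi_c$, $c\in\mathcal C$, are holomorphically fillable, hence tight. By Proposition 1.3 a), they are pairwise non-homotopic as oriented plane fields. There are $\prod(a_i-1)$ of them, so they represent every isotopy class exactly once.

If $c\ne\pm e$, the lift of $\xi_c$ to $\mathbf S^3$ is overtwisted by Proposition 1.3 b). Conversely, the two structures induced by $\pm J_0$ lift to the standard structure of $\mathbf S^3$. They are tight, so each is isotopic to some $\xi_c$, and Proposition 1.3 a) gives $c=\mp e$. The classes with tight lift are thus exactly those of $\xi_e$ and $\xi_{-e}$. They coincide if and only if $e=0$, that is, when all the $a_i$ equal $2$. This is the case $q=p-1$. $\square$
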